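\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newenvironment{Proof}{\textbf{Proof.}}{$\qquad \blacksquare$\par}

\DeclareMathOperator{\hull}{hull}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\widetilde M}
\newcommand{\x}{\widetilde x}
\newcommand{\TPsi}{\widetilde \Psi}
\newcommand{\TDelta}{\widetilde \Delta}
\newcommand{\tdelta}{\widetilde \delta}
\newcommand{\tal}{\widetilde \alpha}
\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\thispagestyle{empty}
\title[Reversible extensions via a norm recursion]{$C^*$-algebras of
reversible extensions via a norm recursion}
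\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a partial isometry $U$ implement an endomorphism of a commutative unital
$C^*$-algebra $\A$. A theorem of Kwa\'sniewski identifies the spectrum of the
$C^*$-algebra generated by the spaces $U^{*n}\A U^n$ with the set of those
backward orbits of the dual map which are infinite or end in a certain closed
set. We give a short, self-contained proof. The operator norm and the supremum
norm over the orbits obey the same recursion, hence they coincide, and the
Stone--Weierstrass theorem applies.
\par
Commutativity of the generated algebra and universality of the extended system
are obtained as consequences.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction.}
Lebedev and Odzijewicz \cite{Leb-Odz} studied extensions of $C^*$-algebras by
partial isometries. In the commutative case the data are a commutative
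$C^*$-algebra $\A\subset L(H)$, $1\in\A$, and a partial isometry $U\in L(H)$
with
\begin{equation}\label{axioms}
U\A U^*\subset\A,\qquad U^*U\in\A'.
\end{equation}
They showed \cite[Prop.~4.1]{Leb-Odz} that the \emph{coefficient algebra}
\begin{equation}\label{algebra B}
\B=C^*\big(\bigcup_{n=0}^\infty U^{*n}\A U^{n}\big)
\end{equation}
is commutative, and that $U(\cdot)U^*$ and $U^*(\cdot)U$ are its endomorphisms.
Thus $U$ generates a partial map $\al$ on the spectrum $M$ of $\A$, and a
reversible extension of $\al$ on the spectrum of $\B$. Kwa\'sniewski and Lebedev
\cite{maxid} computed this extension when $U^*U\in\A$. The general case is the
main theorem of Kwa\'sniewski's paper \cite[Thm.~2.5]{kwa}: the spectrum of $\B$
is the space $\M$ of backward orbits of $\al$ that are infinite or end in the set
$Y=\hull(U^*U\A\cap\A)$.
\par
The proof in \cite{kwa} adjoins $U^*U$ to $\A$, determines the dynamical system
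of the enlarged algebra, and invokes \cite[Thm.~3.5, 4.1]{maxid}. The argument
behind the latter, see also \cite[Sec.~3]{maxid0}, has three parts. Commutation
relations among the projections $U^{*n}U^n$ and $U^nU^{*n}$ show that every
character of $\B$ yields an orbit. Extension of characters and an intersection of
nested compact sets show that the required orbits occur, finite and infinite
ones being treated separately. Finally, the superfluous finite orbits are
excluded. A similar compactness argument proves the universality theorem
\cite[Thm.~2.14]{kwa}. A second approach, valid also for noncommutative $\A$,
brings the sums $\sum_{k\leq n}U^{*k}a_kU^k$ to a normal form, decomposes their
algebra into $n+1$ direct summands, and recovers $\B$ as a direct limit
\cite{kwa-ext}, \cite{kwa-rever}. In the commutative case one then passes to the
inverse limit of the spectra.
\par
The proof given here needs none of these steps, nor the theorem of Lebedev and
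Odzijewicz. It rests on the equalities
$$
\|b\|=\max\{\|(1-U^*U)b\|,\ \|UbU^*\|\},\qquad
\|f\|=\max\{\|f|_{M_0}\|,\ \|f\circ\tal\|\}.
$$
The first holds for every operator $b$ commuting with $U^*U$. The second holds
for every $f\in C(\M)$, because an orbit either belongs to the set $M_0\cong Y$
of one-point orbits or lies in the range of the shift $\tal$. We match
$U^{*k}aU^k$ with the function $(x_0,x_1,...)\mapsto a(x_k)$. For matching
polynomials $b$ and $f$ in these elements the first terms in the two maxima agree
by the definition of $Y$, and the second terms agree by induction. This gives an
isomorphism $C(\M)\cong\B$ at once.
\par
Splitting along $U^*U$ is not a new idea. It underlies the decomposition in
\cite[Sec.~1]{kwa-ext} and the norm formulas in \cite[Subsec.~2.2]{kwa-leb},
which are the closest precursors of our argument. Induction along a filtration
of the core is also familiar from the gauge-invariant uniqueness theorem
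\cite{katsura}. Our contribution is to split only once, simultaneously for
operators and for functions, so that neither norm has to be computed. The only
results we use are the Gelfand--Naimark, Urysohn, Tychonoff and
Stone--Weierstrass theorems, and the fact that injective $^*$-homomorphisms of
$C^*$-algebras are isometric.
\par
Section \ref{preliminaries} fixes the notation and records the two equalities.
The theorem is proved in Section \ref{main section}, where we also deduce the
realization and universality results of \cite{kwa}. Section \ref{logistic}
illustrates it on the logistic family. Statements from \cite{kwa} are numbered
as in the arXiv version.

\section{Preliminaries. Backward orbits and partial isometries}
\label{preliminaries}
We write $\N=\{0,1,2,...\}$. Functions carry the supremum norm, and a supremum
over the empty set is zero. For an ideal $J$ in $C(M)$, $\hull(J)$ is the set of
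common zeros of its elements, so that $C(M)/J\cong C(\hull(J))$ by restriction.

\subsection{Partial dynamical systems and their backward orbits}
A \emph{partial dynamical system} $(M,\Delta,\al)$ consists of a compact
Hausdorff space $M$, a clopen set $\Delta\subset M$ and a continuous map
$\al:\Delta\to M$. It is \emph{reversible} if $\al$ is a homeomorphism onto a
clopen set. The formula
$$
\delta(a)(x)=\begin{cases}a(\al(x)),& x\in\Delta,\\ 0,& x\notin\Delta,\end{cases}
$$
defines an endomorphism of $C(M)$, and we say that $\delta$ and $\al$ are
\emph{dual} to each other. Every endomorphism $\delta$ arises in this way:
$\delta(1)$ is the characteristic function of $\Delta$, and
$\al(x)=x\circ\delta$ when points are viewed as characters. We adjoin to $M$ an
isolated point $0$, the zero functional, and accordingly put $a(0)=0$ for
$a\in C(M)$.

\begin{defn}[{\cite{kwa}}]\label{orbit space}
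Let $Y\subset M$ be a closed set with $Y\cup\al(\Delta)=M$. The \emph{space of
backward orbits associated with} $Y$ is the subspace
$\M=\bigcup_{N\in\N}M_N\cup M_\infty$ of the product $(M\cup\{0\})^{\N}$, where
\begin{align*}
M_N&=\{(x_0,...,x_N,0,...): x_N\in Y,\ x_n\in\Delta,\ \al(x_n)=x_{n-1}
\text{ for } 1\leq n\leq N\},\\
M_\infty&=\{(x_0,x_1,...): x_n\in\Delta,\ \al(x_n)=x_{n-1}\text{ for } n\geq1\}.
\end{align*}
For $\x=(x_0,x_1,...)\in\M$ we put $\Phi(\x)=x_0$, and on
$\TDelta=\Phi^{-1}(\Delta)$ we define
$$
\tal(x_0,x_1,...)=(\al(x_0),x_0,x_1,...).
$$
\end{defn}

\begin{lem}\label{orbit lemma}
The triple $(\M,\TDelta,\tal)$ is a reversible partial dynamical system, with
$$
\tal(\TDelta)=\{\x\in\M:x_1\neq0\}=\M\setminus M_0,\qquad
\tal^{-1}(x_0,x_1,...)=(x_1,x_2,...).
$$
Moreover, $\Phi(\M)=M$ and $\Phi(M_0)=Y$. The endomorphism $\tdelta$ dual to
$\tal$ satisfies
\begin{equation}\label{function recursion}
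\|f\|=\max\{\|f|_{M_0}\|,\ \|\tdelta(f)\|\},\qquad f\in C(\M).
\end{equation}
\end{lem}
\begin{Proof}
A sequence lies in $\M$ iff $x_0\neq0$ and every pair $(x_n,x_{n+1})$ belongs to
the compact set $\{(\al(x),x):x\in\Delta\}\cup\big((Y\cup\{0\})\times\{0\}\big)$.
Hence $\M$ is compact, and $\tal$ and the left shift are mutually inverse
continuous maps between the clopen sets $\TDelta$ and
$\{x_1\neq 0\}=\M\setminus M_0$. This gives \eqref{function recursion}. Clearly
$\Phi(M_0)=Y$. Any $x_0\in M$ begins an element of $\M$: if $x_n\in Y$, continue
with zeros, and otherwise choose $x_{n+1}\in\al^{-1}(x_n)$.
\end{Proof}

\subsection{$C^*$-dynamical systems}
A \emph{$C^*$-dynamical system} is a pair $(\A,U)$, where $\A=C(M)\subset L(H)$
is a commutative $C^*$-algebra containing $1$ and $U$ is a partial isometry
satisfying \eqref{axioms}. For such a pair we put
$$
p=U^*U,\qquad e=UU^*\in\A,\qquad \delta(b)=UbU^*,\qquad \delta_*(b)=U^*bU
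\qquad (b\in L(H)),
$$
and we let $Y=\hull(J)$, where $J=U^*U\A\cap\A=\{a\in\A:(1-p)a=0\}$.

\begin{lem}\label{operator lemma}
The map $\delta$ is a $^*$-homomorphism on the commutant $\{p\}'$, and
\begin{align}
\|b\|&=\max\{\|(1-p)b\|,\ \|\delta(b)\|\}, && b\in\{p\}',
\label{operator recursion}\\
\|(1-p)a\|&=\|a|_Y\|, && a\in\A.\label{quotient}
\end{align}
In particular, $\delta$ is an endomorphism of $\A$. Its dual system
$(M,\Delta,\al)$, said to be \emph{generated by} $U$, satisfies
$Y\cup\al(\Delta)=M$.
\end{lem}
\begin{Proof}
An operator $b\in\{p\}'$ is the direct sum of $(1-p)b$ and $pb$, and the unitary
$U:pH\to eH$ carries $pb$ to $\delta(b)$. This proves the first assertion and
\eqref{operator recursion}. The $^*$-homomorphisms $a\mapsto(1-p)a$ and
$a\mapsto a|_Y$ have the same kernel $J$, whence \eqref{quotient}. Together these
equalities give $\|a\|=\|a|_{Y\cup\al(\Delta)}\|$ for $a\in\A$. By Urysohn's lemma
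the closed set $Y\cup\al(\Delta)$ is all of $M$.
\end{Proof}

\section{The reversible extension generated by a partial isometry}
\label{main section}

\subsection{The spectrum of the coefficient algebra}
Let $(\A,U)$ be a $C^*$-dynamical system and let $\B$ be given by
\eqref{algebra B}. By Lemma \ref{operator lemma}, Definition \ref{orbit space}
applies to the system $(M,\Delta,\al)$ generated by $U$ and to the set
$Y=\hull(U^*U\A\cap\A)$. The following is \cite[Thm.~2.5]{kwa}, together with the
facts from \cite{Leb-Odz} that its formulation presupposes.

\begin{thm}[Spectrum of $\B$ and its dynamics]\label{main}
The algebra $\B$ is commutative, and the map
\begin{equation}\label{identification}
\xi\longmapsto(x_0,x_1,...),\qquad x_n(a)=\xi(U^{*n}aU^n),\quad a\in\A,
\end{equation}
is a homeomorphism of its maximal ideal space onto $\M$. Both $\delta$ and
$\delta_*$ are endomorphisms of $\B$. Under this identification they are dual to
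the partial homeomorphisms
$$
\tal(x_0,x_1,...)=(\al(x_0),x_0,x_1,...),\qquad
\tal^{-1}(x_0,x_1,...)=(x_1,x_2,...),
$$
defined on the clopen sets $\{\x\in\M:x_0\in\Delta\}$ and $\{\x\in\M:x_1\neq0\}$,
respectively.
\end{thm}
\begin{Proof}
For $a\in\A$ and $k\in\N$ define $a^{(k)}\in C(\M)$ by $a^{(k)}(\x)=a(x_k)$, and
consider the pair
$$
[a]_k=(U^{*k}aU^k,\ a^{(k)})\in L(H)\oplus C(\M).
$$
Its first entry commutes with $p$. This is an assumption for $k=0$, and follows
from $Up=U$, $pU^*=U^*$ for $k\geq1$. Let $\G_n\subset\{p\}'\oplus C(\M)$ be the
$^*$-algebra generated by all $[a]_k$ with $k\leq n$. We claim that
\begin{equation}\label{claim}
\|b\|=\|f\|\qquad\text{for all }(b,f)\in\G_n.
\end{equation}
For $n=0$ we have $(b,f)=(a,a\circ\Phi)$ with $a\in\A$, and $\Phi$ is onto. Let
$n\geq1$, suppose that \eqref{claim} holds for $\G_{n-1}$, and take
$(b,f)\in\G_n$.
\par
The homomorphism $(b,f)\mapsto((1-p)b,\,f|_{M_0})$ annihilates $[a]_k$ for
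$k\geq1$, because $(1-p)U^*=0$ and $x_k=0$ on $M_0$. So its value at $(b,f)$ is
also its value at some $[a]_0$, and \eqref{quotient} yields
$$
\|(1-p)b\|=\|(1-p)a\|=\|a|_Y\|=\|f|_{M_0}\|.
$$
The homomorphism $D(b,f)=(\delta(b),\tdelta(f))$ satisfies
\begin{equation}\label{D}
D[a]_0=[\delta(a)]_0,\qquad D[a]_{k+1}=[e]_0\,[a]_k\,[e]_0,
\end{equation}
since $U(U^{*(k+1)}aU^{k+1})U^*=e(U^{*k}aU^k)e$, the map $\tal$ moves the
coordinates one place to the right, and $e^{(0)}$ is the characteristic function
of $\TDelta$. Hence $D(\G_n)\subset\G_{n-1}$, and the inductive hypothesis yields
$$
\|\delta(b)\|=\|\tdelta(f)\|.
$$
Comparing \eqref{operator recursion} with \eqref{function recursion} we get
\eqref{claim}.
\par
Thus $\bigcup_n\G_n$ is the graph of an isometric $^*$-homomorphism
$T:f\mapsto b$. Its range is dense in $\B$. Its domain is dense in $C(\M)$ by the
Stone--Weierstrass theorem, as $1^{(0)}=1$ and the functions $a^{(k)}$ separate
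points. Therefore $T$ extends to an isomorphism
$$
T:C(\M)\to\B,\qquad T(a^{(k)})=U^{*k}aU^k.
$$
So $\B$ is commutative, and the homeomorphism of spectra induced by $T$ is
\eqref{identification}.
\par
By \eqref{D} we have $\delta\circ T=T\circ\tdelta$. Since $e$ commutes with $\B$,
the map $\delta_*$ is multiplicative on $\B$, and it sends $T(a^{(k)})$ to
$T(a^{(k+1)})$. The endomorphism $\tdelta_*$ dual to $\tal^{-1}$ sends $a^{(k)}$
to $a^{(k+1)}$. Hence $\delta_*\circ T=T\circ\tdelta_*$.
\end{Proof}

\begin{rem}
In \cite[Thm.~2.5]{kwa} the set $Y$ is said to contain $M\setminus\Delta$. This
is a misprint for $M\setminus\al(\Delta)$, the inclusion used elsewhere in that
paper and proved in Lemma \ref{operator lemma}. For example, if $U$ is the
unilateral shift and $\A$ consists of the diagonal operators with convergent
diagonal, then $Y=\emptyset$ while $\Delta\neq M$.
\end{rem}

\begin{rem}
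If $p\in\A$, then $Y$ is the zero set of $p$. It is disjoint from $\al(\Delta)$
because $\delta(p)=\delta(1)$, so $Y=M\setminus\al(\Delta)$ and we recover the
description from \cite{maxid}. If $U$ is an isometry, then $Y=\emptyset$ and
$\M=M_\infty$. If $U$ is unitary, then also $\Delta=M$, and $\M$ is the inverse
limit of $(M,\al)$.
\end{rem}

\subsection{Realization by operators and universality}
A \emph{factor map} from $(M_\beta,\Delta_\beta,\beta)$ to $(M,\Delta,\al)$ is a
continuous surjection $\Psi:M_\beta\to M$ such that
$\Psi^{-1}(\Delta)=\Delta_\beta$ and $\Psi\circ\beta=\al\circ\Psi$ on
$\Delta_\beta$. If $\beta$ is reversible and
$\Psi(M_\beta\setminus\beta(\Delta_\beta))=Y$, we speak of a \emph{reversible
extension associated with} $Y$. By Lemma \ref{orbit lemma}, $(\M,\TDelta,\tal)$
with the map $\Phi$ is one.
\par
Applying Theorem \ref{main} to the composition operators used in
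\cite[Subsec.~2.2]{kwa}, we obtain \cite[Thm.~2.8 and Thm.~2.14~i)]{kwa}
together.

\begin{cor}
Let $(M,\Delta,\al)$ be a partial dynamical system and let
$Y\supset M\setminus\al(\Delta)$ be closed.
\begin{itemize}
\item[i)] There is a $C^*$-dynamical system $(\A,U)$ that generates
$(M,\Delta,\al)$ and has $\hull(U^*U\A\cap\A)=Y$.
\item[ii)] For every reversible extension $\Psi:M_\beta\to M$ associated with $Y$
there is a unique factor map $\TPsi:M_\beta\to\M$ such that both
$\Phi\circ\TPsi=\Psi$ and $\TPsi(M_\beta\setminus\beta(\Delta_\beta))=M_0$.
\end{itemize}
\end{cor}
\begin{Proof}
Let $\Psi$ be as in ii), and let $C(M_\beta)$ act on $\ell^2(M_\beta)$ by
multiplication. Put $Uh=h\circ\beta$ on $\Delta_\beta$ and $Uh=0$ elsewhere. Then
$U^*U$ is the characteristic function of $\beta(\Delta_\beta)$, and $\delta$,
$\delta_*$ restrict to the endomorphisms of $C(M_\beta)$ dual to $\beta$,
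$\beta^{-1}$. So with $\A=\{a\circ\Psi:a\in C(M)\}$ the pair $(\A,U)$ generates
$\al$, and $J$ corresponds to the functions vanishing on
$\Psi(M_\beta\setminus\beta(\Delta_\beta))=Y$. Taking $\Psi=\Phi$ we get i).
\par
By Theorem \ref{main} we have a unital embedding
$C(\M)\cong\B\subset C(M_\beta)$. Its dual is the continuous surjection
$$
\TPsi(y)=(\Psi(y),\Psi(\beta^{-1}(y)),\Psi(\beta^{-2}(y)),...),
$$
where undefined entries are read as $0$. This formula shows that $\TPsi$ is a
factor map with $\Phi\circ\TPsi=\Psi$ and
$\TPsi^{-1}(M_0)=M_\beta\setminus\beta(\Delta_\beta)$. Conversely, a factor map as
in ii) satisfies $\tal^{-1}\circ\TPsi=\TPsi\circ\beta^{-1}$, with equal domains,
so it is given by the same formula.
\end{Proof}

\section{The logistic family}\label{logistic}
We end with the motivating example of \cite{kwa}. Let
$\al_\lambda(t)=4\lambda t(1-t)$, $0<\lambda\leq1$. Let $\A\cong C([0,1])$ act on
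$L^2(\R)$ by multiplication by $a(\{t\})$, where $\{t\}$ is the fractional part
of $t$. For $k\in\Z$ put
$$
\gamma(k+t)=\begin{cases}\al_\lambda(t)+2k,& 0\leq t<\frac12,\\
\al_\lambda(t)+2k+1,& \frac12\leq t<1,\end{cases}
\qquad\quad Uh=\sqrt{|\gamma'|}\;(h\circ\gamma).
$$
Up to countable sets, $\gamma$ is a piecewise smooth bijection of $\R$ onto
$E=\Z+[0,\lambda]$. Changing variables, we see that $UU^*=1$, that $U^*U$ is the
characteristic function of $E$, and that $UaU^*=a\circ\al_\lambda$. Hence $J$
consists of the functions vanishing on $(\lambda,1)$. That is, $Y=[\lambda,1]$ for
$\lambda<1$ and $Y=\emptyset$ for $\lambda=1$.
\par
Theorem \ref{main} now gives \cite[Thm.~3.2]{kwa}. For $\lambda=1$ the spectrum
of $\B$ is the inverse limit $M_\infty$ of $([0,1],\al_1)$. For $\lambda<1$ it is
the union of the inverse limit of $([0,1],\al_\lambda)$ and the arcs
$M_N\cong[\lambda,1]$, and $\tal$ maps $M_N$ onto $M_{N+1}$. The finer topology of
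these spaces is a matter of continuum theory, for which we refer to
\cite{Barge-Ingram} and \cite[Sec.~3]{kwa}.

\begin{thebibliography}{9}

\bibitem{Barge-Ingram} M. Barge, W. T. Ingram, \emph{Inverse limits on $[0,1]$
using logistic bonding maps}, Topology Appl. \textbf{72} (1996), 159--172.

\bibitem{katsura} T. Katsura, \emph{On $C^*$-algebras associated with
$C^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{kwa} B. K. Kwa\'sniewski, \emph{$C^*$-algebras associated with
reversible extensions of logistic maps}, Sb. Math. \textbf{203} (2012),
1448--1489; arXiv:1007.5395.

\bibitem{kwa-ext} B. K. Kwa\'sniewski, \emph{Extensions of $C^*$-dynamical
systems to systems with complete transfer operators}, Math. Notes \textbf{98}
(2015), 419--428; arXiv:math/0703800.

\bibitem{kwa-rever} B. K. Kwa\'sniewski, \emph{Ideal structure of crossed
products by endomorphisms via reversible extensions of $C^*$-dynamical systems},
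Internat. J. Math. \textbf{26} (2015), 1550022; arXiv:1404.4928.

\bibitem{maxid0} B. K. Kwa\'sniewski, A. V. Lebedev, \emph{Maximal ideal space of
a commutative coefficient algebra}, arXiv:math/0311416.

\bibitem{maxid} B. K. Kwa\'sniewski, A. V. Lebedev, \emph{Reversible extensions
of irreversible dynamical systems: the $C^*$-method}, Sb. Math. \textbf{199}
(2008), 1621--1648.

\bibitem{kwa-leb} B. K. Kwa\'sniewski, A. V. Lebedev, \emph{Crossed products by
endomorphisms and reduction of relations in relative Cuntz--Pimsner algebras},
J. Funct. Anal. \textbf{264} (2013), 1806--1847; arXiv:1208.5232.

\bibitem{Leb-Odz} A. V. Lebedev, A. Odzijewicz, \emph{Extensions of
$C^*$-algebras by partial isometries}, Sb. Math. \textbf{195} (2004), 951--982;
arXiv:math/0209049.

\end{thebibliography}
\end{document}
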